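\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newcommand{\qed}{\hspace*{\fill}$\Box$\medskip}

\begin{document}

\title{{\bf Unique colorability and large clique minors}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $h(G)$ be the size of a largest clique minor of a graph $G$. {\sc Hadwiger}'s conjecture $h(G)\geq\chi(G)$ has recently been disproved, but it is open for graphs with exactly one $\chi(G)$-coloring. For these it was known if $\chi(G)\leq 10$ or if there is no antitriangle, and the general bound was about $\chi(G)/2$. We prove that such graphs satisfy
(i) $h(G)\geq\frac23\chi(G)$, without further assumptions;
(ii) $h(G)\geq(\frac45-o(1))\chi(G)$ if the independence number is bounded, and $h(G)\geq(1-o(1))\chi(G)$ if it is at most $3$;
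(iii) $h(G)\geq\chi(G)$ if $G$ is claw-free or $\chi(G)\leq 11$.
We also settle {\sc Kriesell}'s conjecture on rooted clique minors for Kempe-colorings of size $5$.
\end{abstract}

\section{Introduction}

Graphs are finite and simple. An {\em anticlique} is a vertex set spanning no edge, an {\em antitriangle} is an anticlique of size $3$, and $\alpha(G)$ is the largest size of an anticlique of $G$. A {\em coloring} is a partition of $V(G)$ into anticliques, its {\em classes}. We call $G$ {\em uniquely colorable} if it has just one coloring of the minimum size $\chi(G)$. Two disjoint vertex sets are {\em adjacent} if some edge joins them. A {\em clique minor} is a family of disjoint, nonempty, connected, pairwise adjacent vertex sets, and $h(G)$ is the largest size of such a family. A {\em transversal} of a coloring consists of one vertex from each class.

{\sc Hadwiger}'s conjecture $h(G)\geq\chi(G)$ \cite{Had} is now known to be false: there are arbitrarily large graphs with $\alpha(G)\leq 2$ and $h(G)<0.7\,\chi(G)$ \cite{OAI}. Its restriction to uniquely colorable graphs is still open. {\sc Kriesell} \cite{K17} proved that restriction for $\alpha(G)\leq 2$, that is, for the very class which contains the counterexamples. He also proved it, without the four-color-theorem, for $\chi(G)\leq 6$ and later for $\chi(G)\leq 10$ \cite{K21}.

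The results for small $\chi(G)$ only use that a unique coloring is a {\em Kempe-coloring}, meaning that the union of any two classes is connected. By pairing up the classes of a Kempe-coloring of size $k$ one gets $h(G)\geq\lfloor k/2\rfloor$. No factor above $2/3$ can be derived from this property, by a construction found in \cite{Reed}, \cite{BKT}, and \cite{BHLN}. To our knowledge, no factor above $1/2$ had been established, even for uniquely colorable graphs. Our first result holds for all of them.

\begin{theorem}\label{T1}
If $G$ is uniquely colorable then $h(G)\geq\frac23\chi(G)$.
\end{theorem}

If the anticliques are of bounded size, we obtain factors which the graphs from \cite{OAI} rule out without uniqueness.

\begin{theorem}\label{T2}
Let $s$ be fixed. If $G$ is uniquely colorable and $\alpha(G)\leq s$ then $h(G)\geq(\frac45-o(1))\chi(G)$ as $\chi(G)\to\infty$. For $s=3$ we have $h(G)\geq(1-o(1))\chi(G)$.
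\end{theorem}

Both proofs use uniqueness by exchanging colors cyclically among arbitrarily many classes, rather than between two.

We also extend each of the two exact results of {\sc Kriesell}. A graph is {\em claw-free} if no neighborhood of a vertex contains an antitriangle. This class contains all graphs without antitriangles, and also the line graphs, whose Kempe-colorings were studied in \cite{KMline}.

\begin{theorem}\label{T3}
If $G$ is uniquely colorable and claw-free then $h(G)\geq\chi(G)$.
\end{theorem}

The last two theorems are short deductions from extremal results of {\sc Zhu} \cite{Zhu} and {\sc Dvo\v r\'ak} \cite{Dvo}, respectively.

\begin{theorem}\label{T4}
If $G$ has a Kempe-coloring of size $k\leq 11$ then $h(G)\geq k$.
\end{theorem}

\begin{theorem}\label{T5}
For every transversal $T$ of a Kempe-coloring of size $5$, there is a clique minor of size $5$ each of whose members contains a vertex of $T$.
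\end{theorem}

Theorem \ref{T5} is the smallest case of \cite[Conjecture 1]{K17} left open there. It was known for connected $T$ \cite{KM}.

Theorems \ref{T1}, \ref{T2}, and \ref{T3} are proved in Sections \ref{S2}, \ref{S3}, and \ref{S4}, and Theorems \ref{T4} and \ref{T5} in Section \ref{S5}. We do not decide whether $h(G)\geq\chi(G)$ holds for all uniquely colorable graphs; Section \ref{S6} describes what remains.

\section{Unique colorability and clique minors in general}\label{S2}

We begin with some standard facts.

\begin{lemma}\label{L1}
The following hold for every Kempe-coloring.
\begin{itemize}
\item[(a)] Every vertex has a neighbor in every class other than its own. Hence a set containing a class is adjacent to every nonempty set disjoint from it.
\item[(b)] Every separator meets all classes but at most one.
\item[(c)] The union $U$ of any two classes has a vertex $z$ such that $U\setminus\{z\}$ is connected and contains a class.
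\end{itemize}
\end{lemma}

{\bf Proof.}
Part (a) is immediate. If a set $S$ misses two classes, then their union is connected and adjacent to every other vertex, so $G-S$ is connected. For (c), let $z$ be a leaf of a spanning tree of $G[U]$. \qed

If $G$ is uniquely colorable, then its coloring is a Kempe-coloring (see \cite{K17}), and any $j$ of its classes induce a uniquely colorable graph of chromatic number $j$. What we gain beyond that is the following.

\begin{lemma}\label{L2}
Let $G$ be uniquely colorable, let $C_1,\dots,C_m$ be $m\geq2$ distinct classes, and let each $C_j$ be partitioned into nonempty sets $X_j,Y_j$. Then $X_j$ is adjacent to $Y_{j+1}$ for some $j$, indices modulo $m$.
\end{lemma}

{\bf Proof.}
Otherwise, replacing $C_1,\dots,C_m$ by the $m$ anticliques $X_j\cup Y_{j+1}$ gives a second coloring of the same size. \qed

We prove a rooted version of Theorem \ref{T1}. The plan is to arrange the classes in groups of three and to cut each group into two connected sets. The cuts are coordinated by an implication digraph, as in the treatment of $2$-satisfiability in \cite{APT}. We use the theorem on $st$-numberings of {\sc Lempel}, {\sc Even}, and {\sc Cederbaum} \cite{LEC}: given two distinct vertices of a $2$-connected graph, there is a linear order of all vertices, starting with the one and ending with the other, in which every further vertex has both an earlier and a later neighbor.

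\begin{theorem}\label{T6}
Let $G$ be uniquely colorable with $\chi(G)=3q$, and let $T$ be a transversal of its coloring. Then $G$ has a clique minor of size $2q$ all of whose members meet $T$.
\end{theorem}

{\bf Proof.}
Partition $V(G)$ into {\em groups} $V_1,\dots,V_q$, each the union of three classes. By Lemma \ref{L1}(b), $G[V_i]$ is $2$-connected. Fix an $st$-numbering of it whose first and last vertices are in $T$. A {\em segment} of $V_i$ is a nonempty proper subset which is initial or terminal in this order. Every segment is connected and meets $T$.

Call a segment $A$ of $V_i$ {\em short} if $|A|\leq|V_i|-2$. In this case let $A^*$ be the segment of size $|V_i|-|A|-1$ at the opposite end. Then $A^*$ is short, $A^{**}=A$, and the disjoint sets $A,A^*$ cover all vertices of $V_i$ but one. In particular,
\begin{equation}\label{E1}
A\cup A^*\mbox{ contains two classes.}
\end{equation}
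Define a digraph on the short segments by letting $A\to B$ if $A$ and $B^*$ lie in distinct groups and are not adjacent.

We claim that this digraph is acyclic. Otherwise, let $A_1,\dots,A_m$ be a shortest directed cycle, indices modulo $m$; note that $m\geq2$. If $A_j\subseteq A_\ell$ for some $j\neq\ell$, then $A_j\to A_{\ell+1}$, which yields a shorter cycle. So the cycle contains at most one initial and at most one terminal segment of each group. By (\ref{E1}), we can therefore choose {\em distinct} classes $C_j\subseteq A_j\cup A_j^*$ for $j=1,\dots,m$. Set $X_j:=C_j\cap A_j$ and $Y_j:=C_j\cap A_j^*$. Since $A_j$ is not adjacent to $A_{j+1}^*$, Lemma \ref{L1}(a) shows that neither of these two sets contains a class. Hence all $X_j$ and $Y_j$ are nonempty, and $X_j$ is never adjacent to $Y_{j+1}$. This contradicts Lemma \ref{L2} and proves the claim.

Take a linear order $<$ of the short segments in which $A\to B$ implies $A<B$. Call a segment $A$ {\em large} if it is not short or if $A^*<A$. Any two large segments $A,B$ from distinct groups are adjacent. Indeed, if one of them is not short, then it contains a class. If both are short and they are not adjacent, then $A\to B^*$ and $B\to A^*$, which gives the contradiction
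\[ A<B^*<B<A^*<A. \]

Let $L_i$ be the smallest large initial segment of $V_i$. Then $V_i\setminus L_i$ is large, too. This is clear if $|L_i|=1$. Otherwise, removing the last vertex from $L_i$ gives a short segment $A$ which is not large, so that $A^*=V_i\setminus L_i$ is large. Finally, $L_i$ and $V_i\setminus L_i$ are adjacent because $V_i$ is connected. These $2q$ segments form the desired clique minor. \qed

{\bf Proof of Theorem \ref{T1}.}
Write $\chi(G)=3q+r$ with $r\in\{0,1,2\}$. It suffices to show $h(G)\geq 2q+r$, and for $r=0$ this is Theorem \ref{T6}. Otherwise we set $r$ classes aside and treat them as in \cite{K17}. Let $U$ be their union and let $z\in U$, chosen by Lemma \ref{L1}(c) if $r=2$. The other $3q$ classes have a transversal consisting of neighbors of $z$. Apply Theorem \ref{T6} to it, add the member $\{z\}$, and, if $r=2$, add $U\setminus\{z\}$. \qed

\section{Unique colorability and bounded anticliques}\label{S3}

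In this section, $s$ and $\varepsilon>0$ are fixed, $G$ is uniquely colorable with $\alpha(G)\leq s$, and $k:=\chi(G)$ is sufficiently large. We first select subsets of the classes which are almost always adjacent to each other. Then we use {\sc Ramsey}'s theorem to connect them economically.

A {\em piece} is a nonempty proper subset $X$ of a class, and $\overline X$ denotes its complement in that class. There are at most $2^sk$ pieces. Two pieces {\em conflict} if they lie in distinct classes and are not adjacent. Pieces $X,Y$ are {\em partners} if $Y=\overline X$ or if $\overline X,\overline Y$ conflict.

\begin{lemma}\label{L3}
After discarding at most $2\varepsilon k$ classes, there is a set ${\mathfrak L}$ of pieces of the remaining classes with the following properties.
\begin{itemize}
\item[(a)] Of any two partners in remaining classes, at least one is in ${\mathfrak L}$.
\item[(b)] Every piece containing a member of ${\mathfrak L}$ is in ${\mathfrak L}$.
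\item[(c)] Let $\Gamma$ be the graph on the remaining classes in which two classes are joined if they contain conflicting members of ${\mathfrak L}$. Then $\Gamma$ has maximum degree at most $k^{1/3}$.
\end{itemize}
\end{lemma}

{\bf Proof.}
Let $M:=\lceil 2^s/\varepsilon\rceil$ and $d:=k^{1/4}$. Start with ${\mathfrak L}=\emptyset$ and with the set $W$ of all pieces, and apply the following steps as long as possible.
\begin{itemize}
\item[1.] If some $X\in W$ conflicts with fewer than $d$ members of $W$, move $X$ from $W$ to ${\mathfrak L}$.
\item[2.] If $\emptyset\neq W'\subseteq W$ and the partners in $W$ of the members of $W'$ lie in fewer than $|W'|/M$ classes altogether, discard these classes, and remove their pieces as well as $W'$ from $W$.
\end{itemize}

Suppose that the process stops with $W\neq\emptyset$. As step 2 does not apply, {\sc Hall}'s theorem assigns to each $X\in W$ a partner $p(X)\in W$ such that each class contains $p(X)$ for at most $M$ pieces $X$. The {\em support} of $X$ consists of the one or two classes containing $X$ and $p(X)$. Each support meets the supports of at most $\Delta:=2(M+2^s)$ members of $W$.

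Toss a fair coin for every member of $W$. Say that $X$ {\em survives} if its coin shows heads and the coins of all other members whose supports meet that of $X$ show tails. This has probability at least $2^{-\Delta}$, and the survivors have pairwise disjoint supports. As step 1 does not apply, each $Y\in W$ conflicts with at least $d$ members of $W$. Among these we can greedily find at least $d/\Delta^2$ whose survival depends on pairwise disjoint sets of coins. Since
\[ 2^sk\,(1-2^{-\Delta})^{d/\Delta^2}<1, \]
there is an outcome in which every member of $W$ conflicts with a survivor.

Consequently, there is a cyclic sequence of distinct survivors $X_1,\dots,X_m$ such that $p(X_j)$ conflicts with $X_{j+1}$ for all $j$. For each $j$ in turn, write down the pair $(X_j,\overline{X_j})$, followed by $(\overline{p(X_j)},p(X_j))$ if $p(X_j)\neq\overline{X_j}$. These pairs partition distinct classes, and the second entry of each pair conflicts with the first entry of the cyclically next one. This contradicts Lemma \ref{L2}.

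So the process ends with $W=\emptyset$, having discarded at most $2^sk/M\leq\varepsilon k$ classes. Delete their pieces from ${\mathfrak L}$. If two partners in remaining classes were both outside ${\mathfrak L}$, then each of them was removed as a member of some set $W'$. When this first happened to one of them, the class of the other was discarded, which is absurd. This gives (a). By step 1, $\Gamma$ has at most $2^skd$ edges, so we obtain (c) by discarding at most $2^{s+1}k^{11/12}\leq\varepsilon k$ further classes. Closing ${\mathfrak L}$ upwards gives (b) and does not change $\Gamma$. \qed

For a subset $X$ of a remaining class $C$, define $f(X)\in\{-1,0,1\}$ as follows. Let $f(C):=1$ and $f(\emptyset):=-1$. For a piece $X$, let $f(X):=1$ if $\overline X\notin{\mathfrak L}$, let $f(X):=-1$ if $X\notin{\mathfrak L}$, and let $f(X):=0$ otherwise. By Lemma \ref{L3}(a) this is well defined, and $f(C\setminus X)=-f(X)$.

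Fix an integer $r>s$. A {\em block} is a sequence of $r$ remaining classes, pairwise at distance at least $3$ in $\Gamma$, which can be labeled as $S\times\{1\},\dots,S\times\{r\}$ such that
\begin{itemize}
\item for $X\subseteq S$, the value $f(X\times\{i\})$ does not depend on $i$ (we write $f(X)$ for it), and
\item for $i<j$, whether $(a,i)$ and $(b,j)$ are adjacent depends only on $(a,b)$.
\end{itemize}
Any $\varepsilon k$ remaining classes include $\Omega(k^{1/3})$ at pairwise distance at least $3$, and hence a block, by {\sc Ramsey}'s theorem. So we can cover all but at most $3\varepsilon k$ classes of $G$ by disjoint blocks.

A connected set of vertices within a block is {\em good} if it contains a subset $X$ of a class with $f(X)=1$, or subsets $X,X'$ of two distinct classes with $f(X),f(X')\geq0$. We call these subsets its {\em witnesses}.

\begin{lemma}\label{L4}
Any two disjoint good sets, from the same block or not, are adjacent.
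\end{lemma}

{\bf Proof.}
Suppose not. By Lemma \ref{L1}(a) no witness is a whole class, so all witnesses are in ${\mathfrak L}$. Assume that one set has witnesses in classes $C\neq C'$, and take a class containing a witness of the other set. It is equal or joined in $\Gamma$ to each of $C$ and $C'$, although these have distance at least $3$.

So the two sets have witnesses $X,Y$ with $\overline X,\overline Y\notin{\mathfrak L}$. If $X,Y$ lie in distinct classes, then $\overline X,\overline Y$ are partners, contrary to Lemma \ref{L3}(a). Otherwise $Y\subseteq\overline X$, contrary to Lemma \ref{L3}(b). \qed

It remains to pack good sets into a single block. Call $a$ the {\em type} and $i$ the {\em level} of $(a,i)$. As $r>s\geq\alpha(G)$, the vertices of any one type form a clique. Join two distinct types if some vertices of these types are adjacent. Since the union of two classes is connected, this gives a connected graph on $S$; fix a spanning tree $F$ of it. For $X\subseteq S$ we write $\overline X$, $X+a$, and $X-a$ for $S\setminus X$, $X\cup\{a\}$, and $X\setminus\{a\}$.

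Adjacency depends only on the types and on the order of the levels, so we may temporarily allow real levels. Let $X\subseteq Z\subseteq S$, where $Z$ is connected in $F$. We define two kinds of {\em patterns}.
\begin{itemize}
\item Suppose that $f(X)=1$ and $c\in X$. Choose distinct levels $\ell(a)$, $a\in Z$, with $\ell(c)=0$, such that $(a,\ell(a))$ and $(b,\ell(b))$ are adjacent for all edges $ab$ of $F[Z]$. This is possible since every orientation of a forest is acyclic. Let $P(X,Z,c)$ consist of these vertices and the {\em core} $X\times\{0\}$.
\item Suppose that $f(X)\geq0$. Choose distinct levels $\ell(a)\in(0,1)$, $a\in Z\setminus X$, in the same way for the edges of $F[Z\setminus X]$. Let $Q(X,Z)$ consist of the vertices $(a,\ell(a))$ and the {\em core} $X\times\{0,1\}$.
\end{itemize}
In both patterns, each edge of $F[Z]$ is represented by an edge between vertices of the two types. So the patterns are connected, and every copy in the block which preserves types and the order of the levels is good. A pattern has two vertices of each type in $X$ and one of each type in $Z\setminus X$, except that $P(X,Z,c)$ has only one vertex of type $c$.

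A {\em couple} consists either of two patterns of the first kind, or of two patterns $Q(X,Z)$, $Q(X',Z')$ with $X\cap X'=\emptyset$. The {\em load} of a type in a list of couples is the total number of vertices of that type in their patterns.

\begin{lemma}\label{L5}
If there is a list of $g$ couples with all loads at most $m$, where $m\geq 2g$, then the block contains at least $2g(r/m-s-2)$ disjoint good sets.
\end{lemma}

{\bf Proof.}
We give each level of each pattern a residue modulo $m$, such that all vertices of any one type get distinct residues. The cores of the $j$th couple use $2j-1$ and $2j$. For the first kind, each pattern takes one of them. For the second kind, both patterns take both, which is allowed because $X\cap X'=\emptyset$. Every other vertex is alone on its level in its pattern, and gets any residue not yet used for its type.

A pattern has at most $s+2$ levels. Move its $i$th lowest level to the integer in $\{(i-1)m+1,\dots,im\}$ with the prescribed residue. All translates of the resulting $2g$ sets by multiples of $m$ are pairwise disjoint, and at least $r/m-s-2$ translates of each lie in the block. \qed

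\begin{lemma}\label{L6}
There is a couple with all loads at most $2$, or a list of six couples with all loads at most $15$. The former holds if $|S|\leq3$.
\end{lemma}

{\bf Proof.}
If deleting some edge of $F$ leaves components $X,\overline X$ with $f(X)=0$, take $Q(X,X)$ and $Q(\overline X,\overline X)$. Otherwise direct each edge of $F$ towards its side of value $1$, and let $c$ be a sink. All components of $F-c$ have value $-1$. Partition $S-c$ into as few sets $R_1,R_2,\dots$ as possible such that each is a union of components and has value $-1$. The union of any two of them has nonnegative value. So if there are at least four, we can take $Q(X,X+c)$ for $X=R_1\cup R_2$ and for $X=R_3\cup R_4$.

Hence we may assume that there are three sets $R_1,R_2,R_3$, where we now allow empty ones. If $f(R_i+c)=1$ for some $i$, take $P(R_i+c,R_i+c,c)$ and $P(\overline{R_i},\overline{R_i},c)$. This case occurs whenever one of the three sets is empty, and so whenever $|S|\leq3$. In all cases so far the loads are at most $2$.

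Now let $f(R_i+c)\leq0$ for all $i$, indices modulo $3$. Fix $i$, and add the types of $R_{i+1}$ to $R_i+c$ one at a time, keeping the set connected in $F$. We end with $\overline{R_{i+2}}$, which has value $1$. So at some step we pass from a set $X$ with $f(X)\leq0$ to a set $X+a$ with $f(X+a)=1$. The set $Z:=\overline{R_i}$ is connected and contains $\overline X+c$. If $f(X-c)\geq0$, take two copies of the couple
\[ Q(X-c,X),\quad Q(\overline X,Z). \]
Otherwise $f(\overline X+c)=1$, and we take the two couples
\[ P(X+a,X+a,b),\quad P(\overline X+c,Z,c)\qquad\mbox{for } b\in\{a,c\}. \]
In either case, the two couples together put load at most $5$ on $c$, at most $7$ on each type in $R_{i+1}$, and at most $4$ on each other type. Summing over $i=1,2,3$, the loads are at most $5+5+5=7+4+4=15$. \qed

{\bf Proof of Theorem \ref{T2}.}
By Lemmas \ref{L5} and \ref{L6}, each block contains at least $\frac45r-12(s+2)$ disjoint good sets, and at least $r-10$ if $s=3$. There are at least $(1-3\varepsilon)k/r$ blocks, and by Lemma \ref{L4} all these sets together form a clique minor. As $\varepsilon$ can be taken arbitrarily small and $r$ arbitrarily large, the theorem follows. \qed

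\section{Unique colorability and claw-free graphs}\label{S4}

A graph is a {\em quasi-line graph} if the neighborhood of each vertex is the union of two cliques. We rely on the following results.

\begin{theorem}\label{T7}
\mbox{}
\begin{itemize}
\item[(a)] \cite{CF} Every quasi-line graph $G$ satisfies $h(G)\geq\chi(G)$.
\item[(b)] \cite{Fra} If $G$ is connected and claw-free and $\alpha(G)\geq3$, then $h(G)\geq|V(G)|/\alpha(G)$.
\item[(c)] \cite{Fou} Under the assumptions of (b), the neighborhood of each vertex is the union of two cliques or contains an induced $5$-cycle.
\item[(d)] \cite{Kot} If a nonempty graph has exactly one perfect matching, then some edge of this matching is a bridge.
\end{itemize}
\end{theorem}

The first half of the next proof is a standard analysis of a $5$-wheel in a claw-free graph; compare \cite[Section 12.4]{LP}.

\begin{lemma}\label{L7}
A claw-free graph $G$ with $\alpha(G)\geq4$ and a Kempe-coloring of size $k\geq11$ is a quasi-line graph.
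\end{lemma}

{\bf Proof.}
Suppose not. By Theorem \ref{T7}(c), the neighborhood of some vertex $v$ contains an induced cycle $r_1\dots r_5$, the {\em rim}; indices are modulo $5$. Let $N_j$ be the set of vertices at distance $j$ from $v$. Since $N_1$ has no antitriangle, each of its vertices has two nonadjacent neighbors on the rim. By claw-freeness, each vertex of $N_2$ therefore has a neighbor on the rim, and then it has two consecutive ones. Moreover, as $r_i$ is adjacent to $v$,
\begin{equation}\label{E2}
\mbox{the neighbors of $r_i$ in $N_2$ form a clique.}
\end{equation}
In particular, $N_2$ has no antitriangle.

We show that $N_3\neq\emptyset$. Otherwise an anticlique of size $4$ consists of $u,u'\in N_1$ and $z,z'\in N_2$. By (\ref{E2}), we may assume that $z$ is adjacent to $r_1,r_2$ but not to $r_3$, and that $z'$ is adjacent to $r_3,r_4$. One of $u,u'$, say $u$, is adjacent to $r_2$. To avoid a claw at $r_2$, it is adjacent to $r_3$ as well. None of $r_1,\dots,r_4$ is adjacent to both $u$ and $u'$. So $u'$ is adjacent to neither $r_2$ nor $r_3$, and hence to both $r_4$ and $r_1$. But then $\{u,r_1,r_4\}$ is an antitriangle in $N_1$.

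Let $Z$ be the set of vertices in $N_2$ with a neighbor in $N_3$, and let $M:=\{v\}\cup N_1\cup(N_2\setminus Z)$. Every edge leaving $M$ ends in $Z$. The neighbors in $M$ of any $z\in Z$ form a clique, since $M$ is not adjacent to $N_3$. So $Z$ is partitioned into sets $Z_1,\dots,Z_5$, where the rim neighbors of each vertex in $Z_i$ are exactly $r_i,r_{i+1}$. We claim:
\begin{equation}\label{E3}
\mbox{if $u\in M$ has a neighbor in $Z_i$, then $u$ is adjacent to all of $Z_i$.}
\end{equation}
Suppose that $u$ is adjacent to $z\in Z_i$ but not to $z'\in Z_i$. Then $u$ is off the rim and adjacent to $r_i,r_{i+1}$. To avoid claws with $z'$ at these two vertices, $u$ is adjacent to $r_{i-1}$ and $r_{i+2}$. These form an antitriangle with $z$ in the neighborhood of $u$, which proves (\ref{E3}).

Similarly, no $u\in M$ has neighbors in three of the sets $Z_i$. It would be off the rim, and for one of these three indices $i$ it would be adjacent to $r_{i-1}$ and $r_{i+2}$, giving the same claw.

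For a class $C$ let $\sigma(C):=\{i:\,C\cap Z_i\neq\emptyset\}$. By (\ref{E2}), $\sigma(C)$ contains no two consecutive indices, which leaves $11$ possibilities. By Lemma \ref{L1}(a), applied to $v$ and to a vertex of $N_3$, every class meets both $M$ and $V(G)\setminus M$. So any two classes can be named $C,D$ such that, for some $i$, an edge joins $C\cap M$ to $D\cap Z_i$. By (\ref{E3}), $i\in\sigma(D)\setminus\sigma(C)$. Hence $\sigma$ is injective, and all $11$ possibilities occur.

Let $\sigma(C)=\emptyset$. Comparing $C$ with the class of value $\{i\}$, we find a vertex $u_i\in C\cap M$ with a neighbor in $Z_i$, for each $i$. If $u_i\in N_2$, then by (\ref{E2}) it has neighbors in $Z_{i-1}$, $Z_i$, and $Z_{i+1}$, which is impossible. So $u_1,\dots,u_5\in N_1$, and at least three of them are distinct. This is a claw at $v$. \qed

The next lemma is a variant of the matching argument in \cite{K17}.

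\begin{lemma}\label{L8}
If $G$ is uniquely colorable with $b\geq1$ classes, all of size $2$, then $G$ has a clique minor of size $b$ which leaves some vertex unused.
\end{lemma}

{\bf Proof.}
We use induction on $b$. The classes form the only perfect matching of the complement $\overline G$, so some class $\{x,y\}$ is a bridge of $\overline G$ by Theorem \ref{T7}(d). If one of its vertices, say $x$, has degree $1$ in $\overline G$, add $\{x\}$ to a clique minor of size $b-1$ of $G-\{x,y\}$. This leaves $y$ unused.

Otherwise let $A$ be the vertex set of the component of $\overline G-xy$ containing $x$, and let $B:=V(G)\setminus A$. There are classes $\{p,q\}\subseteq A\setminus\{x\}$ and $\{p',q'\}\subseteq B\setminus\{y\}$. All edges between $A$ and $B$ except $xy$ are present in $G$. So each of $\{p,p'\}$ and $\{q,q'\}$ is connected and adjacent to every other vertex. Apply induction to the other $b-2\geq1$ classes and add these two sets. \qed

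{\bf Proof of Theorem \ref{T3}.}
Let $k:=\chi(G)$. By the results of \cite{K17} and \cite{K21} quoted in the introduction, we may assume $\alpha(G)\geq3$ and $k\geq11$. If $\alpha(G)\geq4$, apply Lemma \ref{L7} and Theorem \ref{T7}(a). So let $\alpha(G)=3$. A class of size $1$ would be adjacent to all other vertices and yield a claw, so all classes have size $2$ or $3$. If all have size $3$, apply Theorem \ref{T7}(b).

Otherwise let $B$ be the union of the $b\geq1$ classes of size $2$. By Lemma \ref{L8}, $G[B]$ has a clique minor ${\mathfrak K}$ of size $b$ avoiding some $w\in B$. Any two classes induce a connected graph of maximum degree at most $2$. Hence every vertex of $B$ has exactly two neighbors in each class of size $3$, and any two classes of size $3$ are spanned by a path on six vertices.

Pair up the classes of size $3$ and cut each of the corresponding paths into two paths on three vertices. If one class is left over, take also $w$ together with its two neighbors in that class. This gives $k-b$ disjoint connected sets, each containing two vertices of one class of size $3$. They are pairwise adjacent because $\alpha(G)=3$, and each is adjacent to every vertex of $B\setminus\{w\}$. Together with ${\mathfrak K}$ they form a clique minor of size $k$. \qed

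\section{Kempe-colorings of small size}\label{S5}

Summing over all pairs of classes shows that a graph on $n$ vertices with a Kempe-coloring of size $k$ has at least $(k-1)n-\binom k2$ edges. As in the earlier work on $k\leq10$ (see \cite{K21}), we combine this count with extremal theorems. The first one has a computer-assisted proof and is used for Theorem \ref{T4} only.

\begin{theorem}\label{T8} \cite{Zhu}
Let $H$ have $n\geq8$ vertices and at least $8n-35$ edges, and let $h(H)\leq9$. Then $H$ is one of the following:
\begin{itemize}
\item $K_{1,1,2,2,2,2,2}$, $K_{1,2,2,2,3,3}$, or $K_{2,2,3,3,4}$;
\item $K_{2,2,2,2,2,3}$ or $K_{2,3,3,3,3}$, possibly with one edge deleted;
\item a graph built from two or more copies of $K_{1,1,2,2,2,2,2}$ by repeatedly identifying cliques of size $7$, or from two copies of $K_{2,2,2,2,2,3}$ by identifying cliques of size $6$.
\end{itemize}
\end{theorem}

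{\bf Proof of Theorem \ref{T4}.}
The case $k\leq10$ is \cite{K21}, so let $k=11$. Take $U$ and $z$ as in Lemma \ref{L1}(c), and let $H$ be induced by $z$ and the other nine classes. By Lemma \ref{L1}(a), it suffices to show $h(H)\geq10$. With $n:=|V(H)|$, the graph $H$ has at least $8(n-1)-36+9=8n-35$ edges. So we may assume that it is listed in Theorem \ref{T8}.

By Lemma \ref{L1}(b), $H-z$ is $8$-connected, and so is $H$. This excludes the last item. Hence $n\leq14$, and $H$ is a spanning subgraph of a complete multipartite graph with at most two parts of size $1$. Thus at most three vertices of $H-z$ are adjacent to all others. But at least five of the nine classes of $H-z$ have size $1$, which contradicts Lemma \ref{L1}(a). \qed

For Theorem \ref{T5} we need two results on rooted minors. Part (a) is a special case of \cite[Theorem 3]{Dvo}, and part (b) is due to {\sc Kriesell} and {\sc Mohr} \cite{KM}.

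\begin{theorem}\label{T9}
\mbox{}
\begin{itemize}
\item[(a)] Let $T$ be a set of five vertices of a graph $G$ with at least $4|V(G)|-10$ edges. If every nonempty $B\subseteq V(G)\setminus T$ has at least five neighbors outside $B$, then $G$ has a clique minor of size $5$ all of whose members meet $T$.
\item[(b)] Let $S$ be a transversal of a coloring of size $4$ of a graph. Then there are disjoint connected sets $V_x\ni x$, $x\in S$, such that $V_x,V_y$ are adjacent whenever distinct $x,y\in S$ are joined by a path within the union of their two classes.
\end{itemize}
\end{theorem}

{\bf Proof of Theorem \ref{T5}.}
Let $G$ be a counterexample with as few vertices as possible. It has at least $4|V(G)|-10$ edges. By Theorem \ref{T9}(a), there is a nonempty $B\subseteq V(G)\setminus T$ whose set $S$ of outside neighbors has size at most $4$. As $|T|=5$, the set $S$ is a separator. By Lemma \ref{L1}(b), it has one vertex in each of four classes and misses the fifth class $D$.

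Apply Theorem \ref{T9}(b) to $G[(B\cup S)\setminus D]$ and $S$. Form $G'$ from $G-B$ by joining $x,y\in S$ whenever $V_x,V_y$ are adjacent. The coloring of $G$ restricts to a coloring of $G'$ with transversal $T$. It is a Kempe-coloring: if a path within two classes has both ends outside $B$ and passes through $B$, then it does so between two vertices of $S$ which are adjacent in $G'$. By minimality, $G'$ has the required clique minor. Replacing each $x\in S$ in its members by $V_x$ gives one in $G$, a contradiction. \qed

\section{Open problems}\label{S6}

The main question remains unanswered.

\begin{problem}\label{P1}
Does every uniquely colorable graph $G$ satisfy $h(G)\geq\chi(G)$?
\end{problem}

A counterexample must contain an induced claw and have $\chi(G)\geq12$. For $\alpha(G)=3$, Theorem \ref{T2} misses an affirmative answer only by its error term. For larger fixed $\alpha(G)$, the whole loss occurs in the last case of Lemma \ref{L6}, where both patterns of a couple have to enter the same set $R_{i+1}$. A natural next step is to replace $\frac45$ by $1$ in Theorem \ref{T2}.

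The proof of Theorem \ref{T1} works for every Kempe-coloring satisfying the conclusion of Lemma \ref{L2}, whether or not it has minimum size. We do not know if that extra condition can be dropped.

\begin{problem}\label{P2}
Does every graph $G$ with a Kempe-coloring of size $k$ satisfy $h(G)\geq(\frac23-o(1))k$?
\end{problem}

By \cite{Reed,BKT,BHLN} this would be best possible, and it would determine the constant asked for in \cite{BHLN}.

\end{document}
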